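\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\area}{\operatorname{area}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

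\title[Strong multiplicity one]{A short proof of the strong multiplicity one theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu and Li strengthened X. Zhou's multiplicity one theorem in two ways, and deduced that the 13th width of the unit $3$-sphere is less than $8\pi$. We give a short proof of their three theorems. The main step is a Mayer--Vietoris argument for the sublevel sets of area in conformally related metrics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M^{n+1},g)$ be a closed connected Riemannian manifold, and let $\cZ$ be its space of $n$-dimensional mod $2$ boundaries, with the $\bF$-topology. In the weaker flat topology this space has the weak homotopy type of $\RP^\infty$ \cite{Alm62}. Let $\bar\lambda$ be the resulting cohomology class of degree one. A continuous map $\Phi$ from a finite complex to $\cZ$ is a \emph{$p$-sweepout} when $\Phi^*\bar\lambda^p\neq0$, and the \emph{$p$-width} $\omega_p(M)$ is the infimum of the maximal mass $\max\bM\circ\Phi$ over all such maps.

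On the unit $3$-sphere, Nurser \cite{Nur16} obtained the bounds $\omega_9>2\pi^2$ and $\omega_{13}\le8\pi$. Marques and Neves \cite[\S9]{MN17} asked for which $p$ one has $2\pi^2<\omega_p<8\pi$. By the following theorem of Chu and Li, this holds for $10\le p\le13$.

\begin{thm}[\cite{CL23}]\label{thm:13}
The unit $3$-sphere satisfies $\omega_{13}(S^3)<8\pi$.
\end{thm}

The issue is multiplicity. For $3\le n+1\le7$, min-max theory produces an \emph{embedded minimal cycle}, that is, a sum of disjoint closed embedded minimal hypersurfaces with positive integer multiplicities. Zhou \cite{Zho20} showed that the widths are realized with multiplicity one when $g$ is bumpy or has positive Ricci curvature. Some assumption on $g$ is necessary \cite{WZ22}. Chu and Li derived Theorem \ref{thm:13} from a refinement of Zhou's result which applies to a prescribed minimizing sequence.

Let $X$ be a pure finite simplicial $k$-cycle mod $2$, and let $\Phi:X\to\cZ$ be continuous. Denote by $\cH(\Phi)$ the set of continuous maps $\Phi':X'\to\cZ$ of the same kind such that $\Phi\sqcup\Phi'$ extends to a pure finite $(k+1)$-complex with boundary $X\sqcup X'$. Put
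\[
L=\bL(\cH(\Phi))=\inf_{\Phi'\in\cH(\Phi)}\max\bM\circ\Phi'.
\]
A sequence $(\Phi_i)$ in $\cH(\Phi)$ is \emph{minimizing} if $\max\bM\circ\Phi_i\to L$. Its \emph{critical set} $\bC((\Phi_i))$ is the nonempty compact set of varifolds of mass $L$ of the form $\lim_j|\Phi_{i_j}(x_j)|$ with $i_j\to\infty$. The sequence is \emph{pulled-tight} if all these varifolds are stationary.

\begin{thm}[Strong multiplicity one theorem I, \cite{CL23}]\label{thm:I}
Suppose that $3\le n+1\le7$, that $g$ is bumpy or has positive Ricci curvature, and that $\bL(\cH(\Phi))>0$. Then the critical set of each minimizing sequence in $\cH(\Phi)$ contains the multiplicity one varifold of a closed, smooth, embedded minimal hypersurface.
\end{thm}

\begin{thm}[Strong multiplicity one theorem II, \cite{CL23}]\label{thm:II}
Under the same assumptions, $\cH(\Phi)$ contains a pulled-tight minimizing sequence such that all embedded minimal cycles in its critical set have multiplicity one.
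\end{thm}

\begin{rmk}
As in \cite{CL23}, the hypersurfaces obtained in both theorems bound domains in $M$.
\end{rmk}

The purpose of this paper is to give a simpler proof of these three theorems. The proof in \cite{CL23} perturbs $g$ to generic metrics, develops a min-max theory for cobordisms with an upper bound on mass, and performs surgery on a nearly optimal cobordism. It needs versions of the pull-tight and of Pitts' deformation which are uniform in the perturbed metrics, and it is carried out once for each of Theorems \ref{thm:I} and \ref{thm:II}. Here sweepouts are deformed only in the metric $g$, other metrics enter only through the homology of their sublevel sets, and one argument gives both theorems.

We use no result of \cite{CL23}. Apart from standard facts on interpolation, regularity and compactness, our input is Zhou's theorem for bumpy metrics, in the form stated by Marques, Montezuma and Neves \cite{MMN23}. This input says that a relative width equals the area of some multiplicity one hypersurface, and it says nothing about the critical set of a given sequence. Chu and Li use the same fact for their restrictive widths \cite[\S6, Part 1]{CL23}.

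\subsection{Main ideas}
The mass in the metric $f^{2/n}g$ is $\bM_f(T)=\int f\,d\|T\|$, which is linear in $f$. Let $\cS$ be the compact family of multiplicity one minimal boundaries with area $L$ and index at most $k$. If an embedded minimal cycle $V$ of mass $L$ has a multiple component, then its support is too small to contain a member of $\cS$. Hence there is a small function $h$ with
\[
\int h\,d\|V\|<0<\int_\Sigma h\qquad\text{for all }\Sigma\in\cS .
\]
Fix $a$ slightly below $L$, and move $f$ from $1$ to $1+h$. The cycles near $V$ enter the set $\{\bM_f<a\}$, whereas the multiplicity one critical points of index at most $k$ can only leave it. By Zhou's theorem, only the latter create homology. So adjoining $\{\bM_{1+h}<a\}$ to $\{\bM<a\}$ creates no relative homology up to degree $k$.

Different $V$ require different $h$. However, the condition $\int_\Sigma h>0$ is convex in $h$, and an elementary lemma then allows us to adjoin finitely many such sets at once. It follows that the whole part of a sweepout which lies near cycles of higher multiplicity can be replaced by a chain of mass less than $a$.

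This argument, given in \S\ref{sec:sub}, is the new part of the paper. Conformal perturbations have been used to locate min-max hypersurfaces in \cite{IMN18,AM24}. Our topological lemma is an elementary relative of the fact that a sheaf is detected by its linear projections, see \cite[\S4]{BP22}, and the continuity method of \S\ref{sec:sub} is modelled on the non-characteristic deformation lemma of \cite{KS90}. The deformation in \S\ref{sec:def} is a condensed form of Pitts' combinatorial argument \cite{Pit81}, as refined in \cite{MN21,Li23}. From \cite{CL23} we take the division into good and bad varifolds, the idea of following them up to changes in boundedly many balls, and the plan of replacing the bad part of a sweepout. The use of quadrics and of Crofton's formula in \S\ref{sec:13} follows \cite{Nur16,CL23}.

\subsection{Organization}
The quoted results are stated in \S\ref{sec:pre}. Sections \ref{sec:am} and \ref{sec:def} contain the min-max theory needed in the metric $g$, and \S\ref{sec:sub} contains the main step. Theorems \ref{thm:I} and \ref{thm:II} are proved in \S\ref{sec:proof}, and Theorem \ref{thm:13} in \S\ref{sec:13}. The topological lemma is proved in \S\ref{sec:tech}.

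\part{Preparation work}

\section{Preliminaries}\label{sec:pre}

Until the end of \S\ref{sec:proof}, we fix $(M,g)$, $\Phi$, $k$ and $L>0$ as in Theorem \ref{thm:I}.

\subsection{Notations}
\begin{itemize}
\item For $T\in\cZ$, the associated varifold and measure are $|T|$ and $\|T\|$. Convergence in $\cZ$ means flat and varifold convergence together. It does not depend on the metric, and it follows from convergence in the mass norm.
\item A metric is \emph{bumpy} if no closed immersed minimal hypersurface has a nonzero Jacobi field. Such metrics are $C^\infty$-dense \cite{Whi91,Whi17}.
\item A \emph{minimal boundary} is a closed, smooth, embedded minimal hypersurface, possibly disconnected, which bounds a domain. It is always taken with multiplicity one.
\item Homology is singular homology with $\Z_2$ coefficients. A pair $(Y,A)$ is \emph{$k$-acyclic} if $H_j(Y,A)=0$ for all $j\le k$.
\end{itemize}

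Gluing the simplices of a singular cycle along cancelling faces and subdividing twice gives a map from a pure simplicial cycle with the same image. Homologies are realized in the same way. Thus $\cH(\Phi)$ consists of the representatives of $\Phi_*[X]\in H_k(\cZ)$, and we pass freely between maps and singular cycles.

\subsection{Almgren--Pitts theory}

\begin{prop}[Interpolation, {\cite[Propositions 3.2 and 3.7]{MN21}}]\label{prop:int}
If $S,T\in\cZ$ and $\bM(S-T)$ is small enough, then $S$ and $T$ are joined by a mass-continuous path which stays within mass distance $C\,\bM(S-T)$ of $T$. Here the smallness and $C$ depend only on $(M,g)$. Every continuous map from a finite complex to $\cZ$ is homotopic in $\cZ$ to mass-continuous maps which approximate it uniformly in the $\bF$-metric.
\end{prop}

\begin{prop}[Pull-tight, {\cite[4.3]{Pit81}, \cite[\S2]{MN21}}]\label{prop:pt}
For every minimizing sequence $(\Phi_i)$ there is a pulled-tight minimizing sequence whose critical set is contained in $\bC((\Phi_i))$.
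\end{prop}

The new sequence is obtained by composing with one fixed deformation of $\{\bM\le2L\}$, so the domains of the $\Phi_i$ play no role.

\begin{defn}
Let $T\in\cZ$, let $U\subset M$ be open, and let $\delta>0$. A \emph{$\delta$-deformation} of $T$ in $U$ is a sequence $0=S_0,S_1,\dots,S_q$ in $\cZ$, supported in $U$, such that
\[
\bM(S_l-S_{l-1})\le\delta,\qquad \bM(T+S_l)\le\bM(T)+\delta\qquad(1\le l\le q).
\]
Its \emph{gain} is $\bM(T)-\bM(T+S_q)$. Let $e_\delta(T,U)\in[0,\bM(T)]$ be the supremum of the gains. A varifold $V$ is \emph{almost minimizing} in $U$ if there are $T_i\in\cZ$ and $\delta_i>0$ with $|T_i|\to V$ and $e_{\delta_i}(T_i,U)\to0$.
\end{defn}

\begin{thm}[Regularity, \cite{Pit81,SS81}; see {\cite[\S2]{MN17}, \cite[\S4]{MN21}}]\label{thm:reg}
A varifold which is almost minimizing in $U$ is stable in $U$. A stationary varifold which, for each $p\in M$, is almost minimizing in all sufficiently small annuli centered at $p$ is an embedded minimal cycle.
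\end{thm}

\subsection{Compactness and Zhou's theorem}

\begin{thm}[{\cite[Theorem 2.3, its proof, and the Appendix]{Sha17}}]\label{thm:cpt}
Let $g'$ be bumpy or have positive Ricci curvature, let $g_i\to g'$ smoothly, and let $\Sigma_i$ be closed embedded $g_i$-minimal hypersurfaces of bounded area.
\begin{enumerate}
\item If their indices are bounded, then a subsequence converges as varifolds to an embedded minimal cycle, smoothly and graphically away from a finite set.
\item Whenever $\Sigma_i$ converges to an embedded minimal cycle in this manner, the limit has multiplicity one and the convergence is smooth everywhere.
\end{enumerate}
\end{thm}

No index bound is involved in (2), whose proof we recall. Over a multiple component, or over its two-sided double cover, the normalized distance between the outermost sheets converges to a positive Jacobi field away from the finite set. Comparison with local minimal foliations shows that this field is bounded, so it extends smoothly. Either assumption on $g'$ rules out such a field, and Allard's theorem \cite{All72} gives the smooth convergence.

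\begin{thm}[\cite{Zho20}, {\cite[\S3, Homology Min-Max Theorem]{MMN23}}]\label{thm:zhou}
Let $g'$ be bumpy and $0<b<b'$. If $H_j(\{\bM_{g'}<b'\},\{\bM_{g'}<b\})\ne0$, where the sublevel sets are taken in $\cZ$, then there is a $g'$-minimal boundary with index at most $j$ and area in $[b,b')$.
\end{thm}

In \cite{MMN23} it is also assumed that the areas of the closed embedded minimal hypersurfaces of index less than $j$ do not accumulate at $b$ from below. This always holds, since by Theorem \ref{thm:cpt} a bumpy metric has only finitely many such hypersurfaces of bounded area.

\section{Almost minimizing varifolds}\label{sec:am}

Put $m=2k+1$. Fix $r>0$, less than the injectivity radius, such that
\begin{equation}\label{eq:r}
\text{no closed minimal hypersurface is covered by $2^{m+1}$ closed $r$-balls.}
\end{equation}
Any small $r$ will do. A connected set covered by these balls has diameter at most $2^{m+2}r$, and by the maximum principle a small ball contains no closed minimal hypersurface.

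A \emph{nest} is a family of $3^m$ concentric annuli $\{s_j<d(p,\cdot)<r_j\}$ with $0<s_j<r_j<r$ and $3r_{j+1}<s_j$. Let $\cA$ be the set of stationary varifolds of mass $L$ which are almost minimizing in at least one annulus of every nest. Let $\cG\subset\cA$ consist of those induced by minimal boundaries, and put $\cB=\cA\setminus\cG$.

\begin{lem}\label{lem:split}
The members of $\cA$ are embedded minimal cycles, and both $\cG$ and $\cB$ are compact.
\end{lem}

\begin{proof}
If $V\in\cA$ failed to be almost minimizing in arbitrarily small annuli about some point, we could form a nest from them. So Theorem \ref{thm:reg} applies to $V$. Being almost minimizing in a given open set is a closed condition, hence $\cA$ is compact. By Allard's theorem, an embedded minimal cycle close to a minimal boundary is a graph over it with multiplicity one. So $\cG$ is open in $\cA$.

To see that $\cG$ is closed, let $|\Sigma_i|\in\cG$ converge to $V\in\cA$. Let $\rho_i(p)$ be the supremum of the radii $\rho\le r$ for which $\Sigma_i$ is stable in $B_\rho(p)$. These functions are $1$-Lipschitz, so a subsequence converges uniformly. The limit has finitely many zeros. Otherwise some nest about an accumulation point would contain a zero in each annulus, and for large $i$ the hypersurface $\Sigma_i$ would be unstable in all these annuli, contrary to Theorem \ref{thm:reg}. Away from the zeros, the $\Sigma_i$ are stable in balls of fixed size and have bounded area, so their curvatures are locally bounded \cite[Corollary 1]{SS81}. Thus the convergence is smooth and graphical away from a finite set, and $V\in\cG$ by Theorem \ref{thm:cpt}(2).
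\end{proof}

For a compact set $K\subset\cA$, let $\widehat K$ be the set of varifolds of mass $L$ which agree with some member of $K$ outside some union of $2^m$ closed $r$-balls. Since the centers of the balls subconverge along any sequence, $\widehat K$ is compact.

\begin{lem}\label{lem:hat}
\begin{enumerate}
\item Every embedded minimal cycle in $\widehat K$ belongs to $K$.
\item $\widehat\cG\cap\widehat\cB=\emptyset$.
\item If $W\in\widehat\cB$, then $\spt W$ contains no minimal boundary of area $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a union of $2^{m+1}$ closed $r$-balls, and let $V$ be an embedded minimal cycle. By \eqref{eq:r}, a connected closed embedded minimal hypersurface in $\spt V\cup B$ has a nonempty open piece in $\spt V\setminus B$. By unique continuation it is a component of $\spt V$. Hence two embedded minimal cycles which agree outside $B$ are equal, which gives (1) and (2).

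Suppose that $W$ agrees with $V\in\cB$ outside $B$, and that $\spt W$ contains a minimal boundary $\Sigma$ of area $L$. Then $\Sigma\subset\spt V$. As $V$ has mass $L$, we get $V=|\Sigma|$, contradicting $V\in\cB$.
\end{proof}

\section{Deformations}\label{sec:def}

\begin{prop}\label{prop:def}
Let $(\Phi_i)$ be a minimizing sequence and $K=\bC((\Phi_i))\cap\cA$. Then there is a minimizing sequence $(\Psi_i)$ with $\bC((\Psi_i))\subset\widehat K$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:pt} and \ref{prop:int}, we may assume that $(\Phi_i)$ is pulled-tight and that each $\Phi_i:X_i\to\cZ$ is mass-continuous. Fix a large $i$ and put $\delta=1/i$. Below, $C$ depends only on $(M,g)$ and $m$. Define
\[
e_\delta(T)=\sup_{\text{nests}}\ \min_{U\text{ in the nest}}e_\delta(T,U).
\]

Consider the cubes $Q_v=v+(-1,1)^m$, $v\in\Z^m$. Each point lies in at most $2^m$ of them, and each cube meets $3^m-1$ others, which we call its neighbors. As $m=2k+1$, we can embed $X_i$ in $\R^m$. We dilate the embedding until $\bM(\Phi_i(x)-\Phi_i(y))\le\delta$ whenever $x,y$ lie in a common cube. For each $Q_v$ meeting $X_i$, choose $T_v\in\Phi_i(Q_v\cap X_i)$. Choose also a nest such that, in each of its annuli, $T_v$ has a $\delta$-deformation of gain at least $e_\delta(T_v)-\delta$.

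We select one annulus $U_v$ from each nest so that neighbors receive disjoint annuli. Go through all the annuli in order of increasing outer radius. Accept an annulus if its cube has none yet and it misses those already accepted for the neighbors. An annulus of outer radius $\rho$ has diameter at most $2\rho$, so in any nest it meets at most one annulus of outer radius at least $\rho$. Thus each neighbor blocks at most one of the $3^m$ candidates, and every cube receives an annulus.

Apply Proposition \ref{prop:int} to the steps of the chosen deformation of $T_v$ in $U_v$. We obtain a mass-continuous path $D_v:[0,1]\to\cZ$ from $0$ to the last term of the deformation, such that each $D_v(t)$ is within mass distance $C\delta$ of one of its terms. Take continuous functions $\chi_v:\R^m\to[0,1]$ which vanish outside $Q_v$ and equal $1$ on $v+[-\frac12,\frac12]^m$, and set
\[
\Psi_i(x)=\Phi_i(x)+\sum_vD_v(\chi_v(x)).
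\]
Replacing $\chi_v$ by $t\chi_v$ gives a homotopy from $\Phi_i$ to $\Psi_i$.

Up to an error of mass $C\delta$, the cycle $\Psi_i(x)$ equals $\Phi_i(x)+\sum_{Q_v\ni x}S^v$. Here $S^v$ is a term of the deformation of $T_v$, and it is the last term if $\chi_v(x)=1$. The $S^v$ have disjoint supports, so the changes of mass which they cause add up. The change caused by $S^v$ differs from $\bM(T_v+S^v)-\bM(T_v)\le\delta$ by at most $2\delta$. Therefore
\begin{equation}\label{eq:gain}
\bM(\Psi_i(x))\le\bM(\Phi_i(x))-e_\delta(T_v)+C\delta\qquad\text{whenever }\chi_v(x)=1.
\end{equation}
Every $x$ has such a $v$, so $(\Psi_i)$ is minimizing.

Let $W=\lim|\Psi_i(x_i)|$, along a subsequence, have mass $L$. We may assume that $|\Phi_i(x_i)|\to V$. Let $T^i$ be a cycle $T_v$ for which \eqref{eq:gain} holds at $x_i$. Then $|T^i|\to V$, and \eqref{eq:gain} forces $\bM(\Phi_i(x_i))\to L$ and $e_{1/i}(T^i)\to0$. So $V$ lies in $\bC((\Phi_i))$, and it is almost minimizing in some annulus of each nest. That is, $V\in K$. Finally, $\Psi_i(x_i)-\Phi_i(x_i)$ has mass at most $C/i$ outside $2^m$ balls of radius $r$. Letting their centers converge, we find $W\in\widehat K$.
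\end{proof}

\part{Main arguments}

\section{Sublevel sets of weighted area}\label{sec:sub}

For a smooth function $f>0$, let $g_f=f^{2/n}g$. Its mass is $\bM_f(T)=\int f\,d\|T\|$. We write
\[
\cZ_f^a=\{T\in\cZ:\bM_f(T)<a\},\qquad\cZ^a=\cZ_1^a .
\]
These sets are open. For a set $\cO$ of varifolds, put $\cZ(\cO)=\{T\in\cZ:|T|\in\cO\}$.

\begin{prop}\label{prop:remove}
Let $\mathcal C$ be a compact set of varifolds of mass $L$, none of whose supports contains a minimal boundary of area $L$. Then there are an open set $\cO\supset\mathcal C$ and a number $a_0<L$ such that, for all $a\in(a_0,L)$, the map
\[
H_k(\cZ^a\cup\cZ(\cO),\cZ^a)\to H_k(\cZ,\cZ^a)
\]
is zero.
\end{prop}

The following lemma will be used twice. Its proof is given in \S\ref{sec:tech}.

\begin{lem}\label{lem:convex}
Let $A$ be an open subset of a topological space $Y$, and let $\phi_1,\dots,\phi_N:Y\to\R$ be continuous. Suppose that $(A\cup\{\phi<0\},A)$ is $k$-acyclic for every convex combination $\phi$ of the $\phi_l$. Then $(A\cup\{\min_l\phi_l<0\},A)$ is $k$-acyclic.
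\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:remove}]
We may assume that $\mathcal C\ne\emptyset$.

\medskip\noindent\textbf{Part 1. Choice of weights.}
Let $\cS$ be the set of minimal boundaries with area $L$ and index at most $k$. By Theorem \ref{thm:cpt} it is compact in the smooth topology. Given $V\in\mathcal C$, take a smooth $u\ge0$ whose zero set is $\spt V$. Then $\int_\Sigma u$ is positive on $\cS$, so it has a positive lower bound there. Subtracting a small positive constant from $u$ gives a function $h$ with $\int h\,d\|V\|<0<\int_\Sigma h$ for all $\Sigma\in\cS$. As $\mathcal C$ is compact, we obtain $h_1,\dots,h_N$ such that
\begin{equation}\label{eq:h}
\min_l\int h_l\,d\|V\|<0\quad(V\in\mathcal C),\qquad\min_l\int_\Sigma h_l>0\quad(\Sigma\in\cS).
\end{equation}

Next we choose a finite-dimensional normed space $E\subset C^\infty(M)$, containing $1,h_1,\dots,h_N$, with the following property. Near $\{1\}\times\cS$, the pairs $(f,\Sigma)$ for which $f\in E$ and $\Sigma$ is $g_f$-minimal form a smooth manifold $\cN$ of dimension $\dim E$. This is the usual argument of \cite{Whi91}. The equation for $g_f$-minimality is $fH+\partial_\nu f=0$. Its linearization at $(1,\Sigma)$ is
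\[
E\times C^{2,\alpha}(\Sigma)\to C^{0,\alpha}(\Sigma),\qquad(u,w)\mapsto\partial_\nu u-Jw,
\]
where $J$ is the Jacobi operator. This map has Fredholm index $\dim E$. It is onto once $E$ contains functions whose normal derivatives span $\ker J$, and it stays onto for nearby $\Sigma$. Since $\cS$ is compact, one $E$ works for all $\Sigma\in\cS$, and the implicit function theorem provides finitely many charts for $\cN$.

By minimality, every smooth curve $(f_\tau,\Sigma_\tau)$ in $\cN$ satisfies
\begin{equation}\label{eq:var}
\frac{d}{d\tau}\bM_{f_\tau}(\Sigma_\tau)=\int_{\Sigma_\tau}\frac{\partial f_\tau}{\partial\tau}.
\end{equation}

\medskip\noindent\textbf{Part 2. Nearby metrics.}
For small $\eps>0$, let $\cM$ be the set of pairs $(f,\Sigma)$ such that $f\in E$, $\|f-1\|\le\eps$, and $\Sigma$ is a $g_f$-minimal boundary with index at most $k$ and $|\bM_f(\Sigma)-L|\le\eps$. We claim that $\eps$ can be fixed so that the following hold.
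\begin{enumerate}
\item[(a)] $\cM$ is a compact subset of $\cN$, and $\int_\Sigma h_l>0$ for all $l$ and all $(f,\Sigma)\in\cM$.
\item[(b)] Let $f\in E$, $\|f-1\|\le\eps$ and $L-\eps\le b<b'\le L+\eps$. If no $(f,\Sigma)\in\cM$ has $\bM_f(\Sigma)\in[b,b')$, then $(\cZ_f^{b'},\cZ_f^b)$ is $k$-acyclic.
\end{enumerate}

Consider minimal boundaries of index at most $k$ and area close to $L$, in metrics $C^\infty$-close to $g$. By Theorem \ref{thm:cpt}, they lie in any prescribed smooth neighborhood of $\cS$. In particular they are $C^{2,\alpha}$-small graphs over finitely many members of $\cS$. By elliptic estimates, a sequence of them subconverges smoothly whenever the metrics converge smoothly. Together with \eqref{eq:h}, this gives (a).

For (b), let $z$ represent a nonzero class in $H_j(\cZ_f^{b'},\cZ_f^b)$ with $j\le k$. Then $z$ lies in $\cZ_f^{b''}$ for some $b''\in(b,b')$. Take bumpy metrics $g_i\to g_f$, rescaled so that $g_i\ge g_f$. For large $i$, $z$ is a relative cycle of
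\[
(\{\bM_{g_i}<b''\},\{\bM_{g_i}<b\})\subset(\cZ_f^{b'},\cZ_f^b),
\]
and it is necessarily nontrivial there. Theorem \ref{thm:zhou} gives $g_i$-minimal boundaries with index at most $k$ and area in $[b,b'')$. A subsequence converges smoothly, and yields $(f,\Sigma)\in\cM$ with $\bM_f(\Sigma)\in[b,b'']$. This proves (b).

We now multiply the $h_l$ by a positive constant so that $\|h_l\|<\eps/2$. This affects neither \eqref{eq:h} nor (a).

\medskip\noindent\textbf{Part 3. Adjoining one sublevel set.}
Let $h$ be a convex combination of the $h_l$, and let $a\in(L-\eps,L)$. We prove that
\begin{equation}\label{eq:one}
(\cZ^a\cup\cZ^a_{1+h},\,\cZ^a)\text{ is $k$-acyclic.}
\end{equation}
We may assume that $h\ne0$. By Sard's theorem, there are $f\in E$ with $f>1$ and $c<a$, as close to $1$ and $a$ as we wish, such that $([f],c)$ is a regular value of
\[
\pi:\cN\to(E/\R h)\times\R,\qquad\pi(f',\Sigma)=([f'],\bM_{f'}(\Sigma)).
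\]
Put $f_s=f+sh$ and $U_s=\cZ^c_{f_s}$ for $s\in[0,1]$. The pair $(U_0\cup U_1,U_0)$ is contained in the pair \eqref{eq:one}. Any given relative cycle of the latter lies in it when $(f,c)$ is close enough to $(1,a)$. So it suffices to show that $(U_0\cup U_1,U_0)$ is $k$-acyclic.

Since $\bM_{f_s}(T)$ is affine in $s$,
\begin{equation}\label{eq:affine}
U_0\cap U_t\subset U_s\subset U_0\cup U_t\qquad(0\le s\le t\le 1).
\end{equation}
Let $I$ be the set of $t\in[0,1]$ for which $(U_0\cup U_t,U_0)$ is $k$-acyclic, and let $s=\sup I$. Clearly $0\in I$. If $s>0$, then $U_0\cup U_s$ is the increasing union of the open sets $U_0\cup U_t$ with $t<s$. Hence $s\in I$. Suppose that $s<1$.

We claim that, for all small $\gamma>0$,
\begin{equation}\label{eq:gap}
\text{no $(f_t,\Sigma)\in\cM$ with $s\le t\le s+\gamma$ has $\bM_{f_t}(\Sigma)\in[c-3\gamma,c)$.}
\end{equation}
If not, then by (a) there are $(f_{t_i},\Sigma_i)\to(f_s,\Sigma)$ in $\cM$ with $t_i\ge s$, whose areas $b_i<c$ tend to $c$. The map $\pi$ is a local diffeomorphism at $(f_s,\Sigma)$. So the nearby pairs lying over the line $f+\R h$ form a curve $(f_{t(b)},\Sigma(b))$, parametrized by the area $b$, with $t(c)=s$. By \eqref{eq:var} we have $1=t'(c)\int_\Sigma h$, and so $t'(c)>0$ by (a). Then $t_i=t(b_i)<s$ for large $i$, a contradiction.

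Fix such a $\gamma$ with $c-3\gamma>L-\eps$. Choose $t\in(s,1]$ so close to $s$ that $t\le s+\gamma$ and, for all $u\in[s,t]$,
\[
A_1:=\cZ_{f_s}^{c-3\gamma}\ \subset\ A_2:=\cZ_{f_u}^{c-2\gamma}\ \subset\ A:=\cZ_{f_s}^{c-\gamma}\ \subset\ U_u .
\]
By \eqref{eq:gap} and (b), the pairs $(A,A_1)$ and $(U_u,A_2)$ are $k$-acyclic. Consider $H_j(A_2)\to H_j(A)\to H_j(U_u)$ for $j\le k$. The first map is onto. The composition is onto, and it is injective if $j<k$. Hence the second map is onto, and injective if $j<k$. In other words, $(U_u,A)$ is $k$-acyclic for all $u\in[s,t]$.

Lemma \ref{lem:convex}, applied to $\bM_{f_s}-c$ and $\bM_{f_t}-c$, shows that $(U_s\cup U_t,A)$ is $k$-acyclic. By the exact sequence of a triple, so is $(U_s\cup U_t,U_s)$. By \eqref{eq:affine} and excision, so is $(U_0\cup U_t,U_0\cup U_s)$. Since $s\in I$, we get $t\in I$, which is impossible. Thus $1\in I$, and \eqref{eq:one} is proved.

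\medskip\noindent\textbf{Part 4. Adjoining all of them.}
By \eqref{eq:h} and the compactness of $\mathcal C$, there is $a_0\in(L-\eps,L)$ such that the open set
\[
\cO=\Big\{V:\ \min_l\int(1+h_l)\,d\|V\|<a_0\Big\}
\]
contains $\mathcal C$. Let $a\in(a_0,L)$ and $U=\cZ^a\cup\bigcup_l\cZ^a_{1+h_l}$. By \eqref{eq:one}, Lemma \ref{lem:convex} applies to $A=\cZ^a$ and $\phi_l=\bM_{1+h_l}-a$. It gives $H_k(U,\cZ^a)=0$. Since $\cZ(\cO)\subset U$, the map in the proposition factors through this group.
\end{proof}

\section{Proof of Theorems \ref{thm:I} and \ref{thm:II}}\label{sec:proof}

Let $(\Phi_i)$ be any minimizing sequence, and put $K=\bC((\Phi_i))\cap\cG$. Proposition \ref{prop:def} gives a minimizing sequence $(\Psi_i)$ with
\[
\bC((\Psi_i))\subset\widehat K\cup\widehat\cB .
\]
By Lemmas \ref{lem:split} and \ref{lem:hat}, the two sets on the right are compact and disjoint, and Proposition \ref{prop:remove} applies to $\mathcal C=\widehat\cB$. Let $\cO$ and $a_0$ be as in that proposition. After shrinking $\cO$, we can choose an open set $\cO'\supset\widehat K$ disjoint from $\cO$.

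There is $a\in(a_0,L)$ such that, for all large $i$, the image of $\Psi_i$ is covered by the two open sets $\cZ^a\cup\cZ(\cO)$ and $\cZ^a\cup\cZ(\cO')$. Otherwise the critical set would have an element outside $\cO\cup\cO'$. After subdivision, the cycle $\Psi_i$ is a sum $z_i+z_i'$ of a chain in the first set and a chain in the second. The common boundary of $z_i$ and $z_i'$ lies in the intersection of the two sets, which is $\cZ^a$. By Proposition \ref{prop:remove}, $z_i$ differs by a boundary in $\cZ$ from a chain $y_i$ in $\cZ^a$.

The cycles $\Xi_i=y_i+z_i'$ therefore belong to $\cH(\Phi)$. Each of their values with mass at least $a$ is a value of $\Psi_i$ and lies in $\cZ(\cO')$. So $(\Xi_i)$ is minimizing, and
\[
\bC((\Xi_i))\subset\bC((\Psi_i))\cap\overline{\cO'}\subset\widehat K .
\]
A critical set is nonempty, so $K\ne\emptyset$. This proves Theorem \ref{thm:I}.

Now pull $(\Xi_i)$ tight by Proposition \ref{prop:pt}. The critical set remains in $\widehat K$. By Lemma \ref{lem:hat}(1), each embedded minimal cycle in it belongs to $K$, and so is induced by a minimal boundary. This proves Theorem \ref{thm:II}.\qed

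\section{Proof of Theorem \ref{thm:13}}\label{sec:13}

Let $P_d$ be the space of restrictions to $S^3$ of polynomials of degree at most $d$. Then $\dim P_2=14$. Crofton's formula for a $2$-rectifiable set $S\subset S^3$ reads
\begin{equation}\label{eq:crofton}
\area(S)=2\pi\int\#(S\cap\gamma)\,d\gamma,
\end{equation}
where $d\gamma$ is the invariant probability measure on great circles. On almost every $\gamma$, a nonzero $p\in P_d$ restricts to a nonzero trigonometric polynomial, which has at most $2d$ zeros counted with multiplicity.

Nurser's sweepout consists of the zero sets of the members of $P_2$. We first perturb it to make it $\bF$-continuous. On $S^3$, the function $1-\langle\cdot,y\rangle$ vanishes only at $y$, and does so to second order. Multiplying such functions by each other and by an affine function, we can prescribe the $1$-jet of an element of $P_{14}$ at any $14$ distinct points. Hence the elements of $P_{14}$ with at least $14$ singular zeros form a semialgebraic cone of codimension at least $14\cdot4-14\cdot3=14$. The $14$-dimensional subspaces which meet this cone only at $0$ thus form a dense semialgebraic subset of the Grassmannian. By the curve selection lemma, there is a continuous family of linear injections $\iota_t:P_2\to P_{14}$, $t\in[0,1]$, such that $\iota_0$ is the inclusion and $\iota_tp$ has finitely many singular zeros whenever $t>0$ and $p\ne0$. For $t>0$ define
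\[
\Phi_t:\RP^{13}=\mathbb P(P_2)\to\cZ,\qquad\Phi_t([p])=\partial\{\iota_tp<0\}.
\]

This is $\bF$-continuous in $(t,[p])$. Indeed, the zero sets vary smoothly away from the singular zeros, and by \eqref{eq:crofton} their areas in small balls are uniformly small. A path from $p$ to $-p$ carries $\{\iota_tp<0\}$ to its complement, so $\Phi_t^*\bar\lambda$ generates $H^1(\RP^{13};\Z_2)$. Consequently the $\Phi_t$ all lie in $\cH(\Phi_1)$, and every member of $\cH(\Phi_1)$ is a $13$-sweepout. Thus
\[
0<\omega_{13}(S^3)\le L:=\bL(\cH(\Phi_1)).
\]

Let $t_i\to0$, and let $p_i\to p\ne0$ in $P_2$. By Hurwitz's theorem, on almost every $\gamma$ the function $\iota_{t_i}p_i$ has at most $4$ zeros for large $i$. For each $i$ it has at most $28$ zeros on almost every $\gamma$. So \eqref{eq:crofton} and Fatou's lemma give $\limsup_i\bM(\Phi_{t_i}([p_i]))\le8\pi$. Moreover, every varifold limit of these cycles is supported in $\{p=0\}$. In particular $L\le8\pi$.

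Suppose that $L=8\pi$. Then $(\Phi_{1/i})$ is minimizing. By Theorem \ref{thm:I}, there are a nonzero $p\in P_2$ and a closed embedded minimal surface $\Sigma\subset\{p=0\}$ of area $8\pi$. By \eqref{eq:crofton}, almost every $\gamma$ meets $\Sigma$ in four points, which must be simple zeros of $p|_\gamma$. By \eqref{eq:crofton} again, $\nabla p\ne0$ almost everywhere on $\Sigma$.

The surface $\Sigma$ is not totally geodesic, since it would then be a single equator, of area $4\pi$. So there are a point $x\in\Sigma$ with $\nabla p(x)\ne0$ and a great circle $\gamma_0$ tangent to $\Sigma$ at $x$ in a direction of nonzero normal curvature. Then $p|_{\gamma_0}$ has a zero of order exactly two at $x$. Changing the sign of $p$ if needed, we have $p\ge0$ on a short closed arc of $\gamma_0$ about $x$. Rotate $\gamma_0$ slightly so that $x$ moves in the direction $\nabla p(x)$. Then $p>0$ on the rotated arc, and by Hurwitz's theorem $p$ has at most two zeros on the rest of the circle. The same holds for all nearby circles. So an open set of great circles meets $\Sigma$ in at most two points, a contradiction. Hence $\omega_{13}(S^3)\le L<8\pi$.\qed

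\section{Technical ingredient: proof of Lemma \ref{lem:convex}}\label{sec:tech}

The case $N=1$ is trivial. Let $N=2$, and put
\[
U_s=A\cup\{(1-s)\phi_1+s\phi_2<0\}\quad(0\le s\le1),\qquad U=U_0\cup U_1 .
\]
The open sets $U_0\cup U_s$ and $U_s\cup U_1$ have union $U$ and intersection $U_s$. Since $(U_s,A)$ is $k$-acyclic, the Mayer--Vietoris sequence shows that the inclusions induce an isomorphism
\[
H_j(U_0\cup U_s,A)\oplus H_j(U_s\cup U_1,A)\cong H_j(U,A)\qquad(j\le k).
\]
Given $\alpha\in H_j(U,A)$, write $\alpha=\alpha_s+\beta_s$ according to this splitting, with both terms regarded as elements of $H_j(U,A)$. Represent them by relative cycles in $U_0\cup U_s$ and $U_s\cup U_1$. These have compact images, so they also lie in $U_0\cup U_t$ and $U_t\cup U_1$ respectively for all $t$ near $s$. By uniqueness of the splitting, $\alpha_t=\alpha_s$ for such $t$. Hence $\alpha_s$ does not depend on $s$. But $\alpha_0=0$ because $H_j(U_0,A)=0$, and $\alpha_1=\alpha$ because $H_j(U_1,A)=0$. So $\alpha=0$.

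For $N>2$ we use induction. Let $\psi=\min_{l\ge2}\phi_l$. For $s\in[0,1]$,
\[
(1-s)\phi_1+s\psi=\min_{l\ge2}\big((1-s)\phi_1+s\phi_l\big).
\]
Convex combinations of the $N-1$ functions on the right are convex combinations of $\phi_1,\dots,\phi_N$. So $(A\cup\{(1-s)\phi_1+s\psi<0\},A)$ is $k$-acyclic by the induction hypothesis. The case of two functions, applied to $\phi_1$ and $\psi$, finishes the proof.\qed

\end{document}
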